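\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\R^{d}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathds{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Kato classes and return times of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Grzywny and Szczypkowski that the
semigroup and the resolvent Kato conditions for a L\'evy process in $\Rd$
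differ exactly when $0$ is regular for $\{0\}$. The proof uses the strong
Markov property and quasi-left continuity, and requires no classification of
L\'evy processes. It also gives more: whenever the limits in the two
conditions are finite, the first equals the second multiplied by
$1-\EE^0e^{-\lambda T_{\{0\}}}$.
\end{abstract}

\section{Introduction}

Schr\"odinger perturbations of a Markov process are usually studied for
potentials in its Kato class, see \cite{AS}, \cite{CZ}. Two definitions of
this class are in use. Let $X=(X_t)_{t\geq0}$ be a L\'evy process in $\Rd$,
$d\geq1$, and let $q\colon\Rd\to\R$ be a Borel function. The first definition
asks that short time intervals contribute little,
\begin{align}\label{time}
\alpha(q):=\lim_{t\to0^+}\left[\sup_{x}\EE^x\int_0^t|q(X_u)|\,du\right]=0\,.
\end{align}
The second asks the same of small balls,
\begin{align}\label{space}
\beta(q):=\lim_{r\to0^+}\left[\sup_{x}\EE^x\int_0^\infty
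e^{-\lambda u}\ind_{B(x,r)}(X_u)|q(X_u)|\,du\right]=0\,.
\end{align}
Here $\lambda>0$ is fixed, and its choice does not affect the validity of
\eqref{space} (Remark~\ref{rem:lambda}). By monotonicity both limits exist in
$[0,\infty]$.

Put $T_{\{0\}}=\inf\{u>0\colon X_u=0\}$. One calls $0$ {\it regular} for
$\{0\}$ when $\PP^0(T_{\{0\}}=0)=1$. Our purpose is a short proof of the
following result of Grzywny and Szczypkowski \cite[Theorem~1.1]{GS}.

\begin{theorem}\label{thm:main}
For every L\'evy process in $\Rd$, the conditions \eqref{time} and
\eqref{space} define the same class of functions if and only if $0$ is not
regular for $\{0\}$.
\end{theorem}

We deduce it from an identity which appears to be new. Let
$$
h=\EE^0e^{-\lambda T_{\{0\}}}\,,
$$
so that regularity of $0$ for $\{0\}$ means $h=1$.

\begin{theorem}\label{thm:identity}
For every L\'evy process in $\Rd$ and every Borel function $q$, either
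$\alpha(q)=\beta(q)=\infty$, or both numbers are finite and
$$
\alpha(q)=(1-h)\,\beta(q)\,.
$$
\end{theorem}

\noindent
To obtain Theorem~\ref{thm:main} it then suffices to exhibit one function with
$0<\beta(q)<\infty$.

For the Brownian motion, the description of \eqref{time} by local integrals of
the Green function is due to Aizenman and Simon \cite{AS}. Non-zero values of
the corresponding limits were considered by Voigt \cite{V}. Carmona, Masters
and Simon \cite{CMS} took up the question for a class of L\'evy processes (see
\cite[Section~1]{GS} for a correction). Results under heat kernel estimates can
be found in \cite{KT}, \cite{KM} and \cite{GKS}. Zhao \cite{Z} gave a
probabilistic treatment of Hunt processes under three hypotheses on exit and
hitting times. For a L\'evy process killed at rate $\lambda$, these hypotheses
hold together only when $\{0\}$ is polar \cite[Proposition~1.4]{GS}.

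The only earlier proof of Theorem~\ref{thm:main} known to us is that of
\cite{GS}. It divides L\'evy processes into eight types by means of the
L\'evy--Khintchine triplet and the Kesten--Bretagnolle theory of hitting points
\cite{Br}. Zhao's theorem settles the three polar types, and compound Poisson
processes are handled directly. For the other four types both classes are
computed from properties of one-dimensional potential densities, and then
compared. We need none of these tools, and we treat all processes at once.

Let us explain what makes this possible. To pass from \eqref{time} to
\eqref{space} one has to control repeated visits to a small ball. Zhao's
hypotheses separate the visits in {\it space}: the process moves away and must
then have a uniform chance of missing the ball. This brings in hitting
probabilities from all nearby points, and the uniformity fails already for
$X_t=t$. We separate the visits in {\it time}: we wait for a time $t$ and then
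stop at the first return to within distance $r$ of the starting point. If
$r\to0^+$ first and $t\to0^+$ afterwards, this stopping time tends to
$T_{\{0\}}$, so only the number $h$ matters. The same stopping time with $r=0$
gives the matching opposite bound.

The remaining ingredients have clear precedents. Lemma~\ref{lem:max} is the
classical maximum principle, and we use it as in
\cite[Lemmas~3.1 and~3.2]{GS}. Shrinking a ball to a point by quasi-left
continuity is standard, cf.\ \cite[Lemma~2.12]{GS}. Inequality \eqref{exit} is
the usual exit time argument, cf.\ \cite{Z}, and \eqref{return} is a
density-free counterpart of an estimate in \cite[Lemma~4.5]{GS}. The function
in Lemma~\ref{lem:bumps} is modelled on the example
$\sum_k2^k\ind_{(k,k+2^{-k})}$ of \cite[Section~1]{GS}. All these steps are
proved below.

Section~\ref{sec:prel} fixes the notation and introduces the return times.
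Section~\ref{sec:Kato} contains the two basic inequalities and the
construction of $q$. Both theorems are proved in Section~\ref{sec:thm}.
Section~\ref{sec:further}, which the proofs do not use, links them with the
explicit descriptions in \cite{GS}.

\section{Preliminaries}\label{sec:prel}

The process $X$ has c\`adl\`ag paths and carries its usual augmented
filtration. Its law under $\PP^x$ is that of $x+X$ under $\PP^0$. Entrance
times of closed sets are stopping times. We rely on two textbook facts, see
\cite[Section~I.2]{Be} or \cite[Section~40]{S}.
\begin{itemize}
\item {\it Strong Markov property.} If $S$ is a stopping time then, given
$S<\infty$, the process $(X_{S+u}-X_S)_{u\geq0}$ is independent of the past up
to $S$ and has law $\PP^0$.
\item {\it Quasi-left continuity.} If stopping times $S_n$ increase to $S$,
then $X_{S_n}\to X_S$ a.s.\ on $\{S<\infty\}$.
\end{itemize}

We write $B(x,r)$ for the open ball and $\|\cdot\|$ for the supremum norm over
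all of $\Rd$. We agree that $\inf\emptyset=\infty$, $e^{-\infty}=0$ and
$0\cdot\infty=0$. For Borel $f\geq0$ let
$$
G_tf(x)=\EE^x\int_0^te^{-\lambda u}f(X_u)\,du\,,\qquad G=G_\infty\,.
$$
For every stopping time $S$ the strong Markov property gives
\begin{align}\label{split}
Gf(x)=\EE^x\int_0^Se^{-\lambda u}f(X_u)\,du
+\EE^x\left[e^{-\lambda S}Gf(X_S);\,S<\infty\right].
\end{align}

\begin{lemma}\label{lem:max}
If $f\geq0$ vanishes outside a closed ball $F$, then $\|Gf\|=\sup_FGf$.
\end{lemma}
\begin{proof}
Take $S=\inf\{u\geq0\colon X_u\in F\}$ in \eqref{split}. The first term is
zero, and $X_S\in F$ on $\{S<\infty\}$ by right continuity.
\end{proof}

For $r>0$ let $\tau_r=\inf\{u\geq0\colon|X_u-X_0|\geq r\}$. By right continuity
$\tau_r>0$. For $t>0$ and $r\geq0$ we define the {\it delayed return time} and
its Laplace transform,
$$
D_{t,r}=\inf\{u\geq t\colon|X_u-X_0|\leq r\}\,,\qquad
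H(t,r)=\EE^0e^{-\lambda D_{t,r}}\,.
$$
The laws of $\tau_r$ and $D_{t,r}$ under $\PP^x$ do not depend on $x$. Note
that $H(t,r)\leq e^{-\lambda t}<1$.

\begin{lemma}\label{lem:H}
We have $\lim_{r\to0^+}H(t,r)=H(t,0)$ for $t>0$, and $\lim_{t\to0^+}H(t,0)=h$.
\end{lemma}
\begin{proof}
We work under $\PP^0$. If $r_n\downarrow0$, the times $D_{t,r_n}$ increase to a
limit $D$ with $t\leq D\leq D_{t,0}$. On $\{D<\infty\}$ we have
$|X_{D_{t,r_n}}|\leq r_n$, so $X_D=0$ a.s.\ there by quasi-left continuity.
Hence $D=D_{t,0}$ a.s. Next, $D_{t,0}\downarrow T_{\{0\}}$ as $t\downarrow0$,
directly from the definitions. Both claims follow by bounded convergence.
\end{proof}

\section{Kato class}\label{sec:Kato}

\begin{defn}
For a Borel function $q$ and $t,r>0$ let
$$
a(t)=\big\|G_t|q|\big\|\,,\qquad
b(r)=\sup_xG\big(\ind_{B(x,r)}|q|\big)(x)\,.
$$
\end{defn}

Then $\beta(q)=\lim_{r\to0^+}b(r)$. Also $\alpha(q)=\lim_{t\to0^+}a(t)$,
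because $e^{-\lambda t}\leq e^{-\lambda u}\leq1$ for $u\in[0,t]$. Since
$B(x,r)\subseteq B(y,2r)$ for $y\in\overline B(x,r)$, Lemma~\ref{lem:max} gives
\begin{align}\label{centre}
b(r)\leq\sup_x\big\|G\big(\ind_{B(x,r)}|q|\big)\big\|\leq b(2r)\,.
\end{align}

\begin{remark}\label{rem:lambda}
Let $G^\mu$ be defined as $G$, with $\mu\in(0,\lambda)$ in place of $\lambda$.
For $f\geq0$ the resolvent equation yields
$Gf\leq G^\mu f=Gf+(\lambda-\mu)G^\mu Gf\leq(\lambda/\mu)\|Gf\|$. By
\eqref{centre}, condition \eqref{space} is therefore the same for all
$\lambda>0$.
\end{remark}

The next two inequalities are the core of the argument.

\begin{proposition}\label{prop:key}
For every Borel function $q$ and all $t,r>0$,
\begin{align}
\big(1-H(t,2r)\big)\,b(r)&\leq a(t)\,,\label{lower}\\
\PP^0(\tau_r\geq t)\,a(t)&\leq\big(1-H(t,0)\big)\,b(r)\,.\label{upper}
\end{align}
\end{proposition}
\begin{proof}
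By monotone convergence, the values of $a(t)$ and $b(r)$ for $|q|\wedge n$
increase to those for $q$. We may thus assume that $q$ is bounded and
non-negative, which makes all terms below finite. Fix $x\in\Rd$ and put
$f=\ind_{B(x,r)}\,q$.

Start the process at $y\in\overline B(x,r)$. For $t\leq u<D_{t,2r}$ we have
$|X_u-y|>2r$, and so $f(X_u)=0$. Thus \eqref{split} with $S=D_{t,2r}$ gives
$$
Gf(y)\leq G_tf(y)+H(t,2r)\|Gf\|\leq a(t)+H(t,2r)\|Gf\|\,.
$$
By Lemma~\ref{lem:max} the supremum of the left-hand side over such $y$ is
$\|Gf\|$. Hence $(1-H(t,2r))\|Gf\|\leq a(t)$, and \eqref{lower} follows since
$x$ is arbitrary.

Now start the process at $x$ and take $S=D_{t,0}$. Then $S\geq t$, and $X_S=x$
on $\{S<\infty\}$. So \eqref{split} gives $Gf(x)\geq G_tf(x)+H(t,0)Gf(x)$,
whence
\begin{align}\label{return}
G_tf(x)\leq\big(1-H(t,0)\big)Gf(x)\leq\big(1-H(t,0)\big)\,b(r)\,.
\end{align}
Further, $q(X_u)=f(X_u)$ for $u<\tau_r$. By the strong Markov property at
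$\tau_r$,
\begin{align}
G_tq(x)&\leq G_tf(x)+\EE^x\left[\int_0^te^{-\lambda u}q(X_{\tau_r+u})\,du;\,
\tau_r<t\right]\nonumber\\
&\leq G_tf(x)+\PP^0(\tau_r<t)\,a(t)\,.\label{exit}
\end{align}
We insert \eqref{return} into \eqref{exit} and take the supremum over $x$ to
get \eqref{upper}.
\end{proof}

\begin{lemma}\label{lem:bumps}
For every L\'evy process there is a Borel function $q\colon\Rd\to[0,\infty)$
with $1\leq\beta(q)\leq2$.
\end{lemma}
\begin{proof}
For $n\geq1$ let $f_n=c_n\ind_{B(0,1/n)}$, where $c_n>0$ is chosen so that
$\|Gf_n\|=1$. This is possible because $\tau_{1/n}>0$. By dominated
convergence,
$$
Gf_n(x)=\EE^0\int_0^\infty e^{-\lambda u}f_n(x+X_u)\,du\to0
\qquad\mbox{as }|x|\to\infty\,.
$$
The sets $E_n=B(0,1)\cup\{Gf_n>2^{-n}\}$ are therefore bounded, and we can
successively pick points $x_n$ so that the sets $x_n+E_n$ are pairwise
disjoint. Put
$$
q(x)=\sum_{n\geq1}f_n(x-x_n)\,.
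$$
Each $x$ lies in at most one of the sets $x_n+E_n$. Hence $q(x)<\infty$ and
$$
Gq(x)=\sum_{n\geq1}Gf_n(x-x_n)\leq1+\sum_{n\geq1}2^{-n}=2\,,
$$
so $\beta(q)\leq2$. On the other hand, \eqref{centre} applied to the ball
$B(x_n,1/n)$ gives $b(2/n)\geq\|Gf_n\|=1$ for every $n$, so $\beta(q)\geq1$.
\end{proof}

\section{Main Theorems}\label{sec:thm}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
We pass to the limit in Proposition~\ref{prop:key} using Lemma~\ref{lem:H}.

Suppose that $\alpha(q)<\infty$. Letting $r\to0^+$ in \eqref{lower} we get
$(1-H(t,0))\beta(q)\leq a(t)$. Since $H(t,0)<1$ and $a(t)<\infty$ for small
$t$, we have $\beta(q)<\infty$. Letting $t\to0^+$ we obtain
$(1-h)\beta(q)\leq\alpha(q)$.

Suppose that $\beta(q)<\infty$, and take $r$ so small that $b(r)<\infty$. As
$t\to0^+$ we have $\PP^0(\tau_r\geq t)\to1$, so \eqref{upper} gives
$\alpha(q)\leq(1-h)b(r)<\infty$. Letting $r\to0^+$ we obtain
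$\alpha(q)\leq(1-h)\beta(q)$.

Thus, if one of the two numbers is finite, so is the other, and both
inequalities hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $0$ is not regular for $\{0\}$, then $h<1$, and Theorem~\ref{thm:identity}
shows that $\alpha(q)=0$ if and only if $\beta(q)=0$. If $0$ is regular for
$\{0\}$, then $h=1$, and Theorem~\ref{thm:identity} shows that $\alpha(q)=0$ if
and only if $\beta(q)<\infty$. In this case the function of
Lemma~\ref{lem:bumps} satisfies \eqref{time} but not \eqref{space}.
\end{proof}

\section{Further discussion and applications}\label{sec:further}

We have seen that in the regular case the two Kato classes are
$\{q\colon\beta(q)<\infty\}$ and $\{q\colon\beta(q)=0\}$. Structural
information on $X$ is needed only if one wishes to express them through the
Lebesgue measure. Given that information, a single computation suffices.

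\begin{example}
Let $0$ be regular for $\{0\}$, and assume that $X=Y+Z$, where $Y$ and $Z$ are
independent and
\begin{itemize}
\item[i)] $Y$ is a compound Poisson process with jump rate $\kappa\geq0$
($Y=0$ if $\kappa=0$),
\item[ii)] $Z$ is a L\'evy process in a linear subspace $V$ with
$\dim V\leq1$,
\item[iii)] the measure
$\int_0^\infty e^{-(\lambda+\kappa)u}\,\PP^0(Z_u\in\cdot\,)\,du$ equals
$g(v)\,dv$, where $g$ is continuous and positive at $0$.
\end{itemize}
Here $dv$ is the Lebesgue measure on $V$, understood as the unit mass if
$V=\{0\}$. According to \cite[Section~2.2 and Lemma~4.2]{GS}, which rest on
\cite{Br}, every L\'evy process for which $0$ is regular for $\{0\}$ has this
form. We do not reprove that fact. Put
$$
Uf(x)=\int_Vf(x+v)g(v)\,dv\,,\qquad
m(q)=\lim_{r\to0^+}\sup_x\int_{B(0,r)\cap V}|q(x+v)|\,dv\,.
$$
The strong Markov property of $(Y,Z)$ at the first jump of $Y$ gives, for
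$f\geq0$,
$$
Uf\leq Gf\leq Uf+\frac{\kappa}{\lambda+\kappa}\|Gf\|\,.
$$
Hence $\|Uf\|\leq\|Gf\|\leq(1+\kappa/\lambda)\|Uf\|$, first for bounded $f$ and
then in general by monotone convergence. We apply \eqref{centre} to $X$, and
also to $Z$ with the parameter $\lambda+\kappa$, and obtain
$$
g(0)\,m(q)\leq\beta(q)\leq(1+\kappa/\lambda)\,g(0)\,m(q)\,.
$$
So \eqref{space} means $m(q)=0$, while \eqref{time} means $m(q)<\infty$. By a
finite covering of $B(0,1)\cap V$, the latter is equivalent to
$$
\sup_x\int_{B(0,1)\cap V}|q(x+v)|\,dv<\infty\,.
$$
These are the descriptions found in
\cite[Proposition~3.8, Theorems~4.6 and~4.12]{GS}.
\end{example}

\end{document}
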